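\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}

\title{Symplectic conifold transitions without four-chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{The local picture}

The 3-fold \emph{node} $W=\{\sum z_j^2=0\}\subset\C^4$ becomes a manifold
when its vertex is replaced either by a Lagrangian three-sphere or by a
rational curve. A \emph{conifold transition} exchanges the first of these for
the second. We begin by recalling the two standard models, following
\cite[Section 2]{STY}.

Write
\[
T^*\Sph^3=\{(u,v)\in\R^4\times\R^4 : |u|=1,\ \langle u,v\rangle=0\},
\]
with symplectic form $d\langle v,du\rangle$ and zero-section $\Sph^3$. A
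vector $z=a+ib$ lies in $W$ exactly when $|a|=|b|$ and
$\langle a,b\rangle=0$. Hence there is a diffeomorphism
\begin{equation}\label{phi}
\phi\colon W\setminus\{0\}\longrightarrow T^*\Sph^3\setminus\Sph^3,
\qquad a+ib\longmapsto\big(a/|a|,\,-|a|\,b\big),
\end{equation}
under which $|v|=|z|^2/2$. Since
$\phi^*\langle v,du\rangle=-\langle b,da\rangle$, it is a symplectomorphism
for the standard form $\omega_0=\sum da_j\wedge db_j$ of $\C^4$.

For the second model, identify $\C^4$ with the space of $2\times2$ matrices by
\[
M(z)=\begin{pmatrix} z_1+iz_2 & iz_3+z_4\\ iz_3-z_4 & z_1-iz_2\end{pmatrix},
\qquad \det M(z)=\sum z_j^2 .
\]
The \emph{small resolution} is the complex submanifold
\[
R=\{(z,\ell)\in\C^4\times\PP^1 :
\text{both columns of $M(z)$ lie in $\ell$}\},
\]
a copy of the total space of $\mathcal O(-1)^{\oplus2}$. It has projections
\[
W\ \stackrel{\pi}{\longleftarrow}\ R\ \stackrel{p}{\longrightarrow}\ \PP^1,
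\]
and $\pi$ identifies the complement of the curve $C=\{0\}\times\PP^1$ with
$W\setminus\{0\}$. Using rows instead of columns gives the other small
resolution, the \emph{flop} of $R$. Transposing $M$ is the map
$z_4\mapsto-z_4$, so under \eqref{phi} flopping amounts to reflecting
$\Sph^3$.

Let $\omega_{FS}$ be the Fubini--Study form of area $1$ on $\PP^1$, and put
$\alpha=p^*\omega_{FS}$. Then
\begin{equation}\label{kahler}
\pi^*\omega_0+t\alpha\quad\text{is symplectic on $R$ for every $t>0$,}
\end{equation}
since it is the restriction of the K\"ahler form
$\omega_0\oplus t\omega_{FS}$ to a complex submanifold. On $C$ it equals
$t\omega_{FS}$.

Smith, Thomas and Yau \cite[Theorem 2.9]{STY} showed that a collection of
disjoint Lagrangian spheres has a symplectic conifold transition whenever
there is a homology relation involving all of them. This is the theorem stated
by Smith and Thomas in \cite[Section 4]{ST}. The purpose of this note is to
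give a short proof, which needs no local geometry beyond \eqref{phi} and
\eqref{kahler}. The idea is to cut off $\alpha$ in the same way at every node.
The error is then the same multiple of the class of each sphere, so the
relation cancels the errors \emph{whatever that multiple is}. After defining
the surgery we give the proof and compare it with the earlier ones. The last
section, which the proof does not use, recovers the converse.

\section{The global surgery}

Let $L_1,\dots,L_n$ be disjoint Lagrangian three-spheres in a symplectic
six-manifold $(X,\omega)$, which need not be compact. Choose diffeomorphisms
$\Sph^3\to L_i$. By Weinstein's neighbourhood theorem \cite{We} they extend,
for some $r>0$, to symplectomorphisms from $U=\{|v|<r\}\subset T^*\Sph^3$ onto
disjoint open sets $U_i\subset X$. Put $\widehat U=\{|z|^2<2r\}\subset R$, and
use $\phi\circ\pi$ to identify $\widehat U\setminus C$ with
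$U\setminus\Sph^3$. The \emph{conifold transition} $Y$ is obtained from $X$ by
replacing each $(U_i,L_i)$ with a copy $(\widehat U_i,C_i)$ of
$(\widehat U,C)$. Thus
\[
Y\setminus\textstyle\bigcup C_i\ =\ X\setminus\bigcup L_i .
\]
The form $\omega$ on this open set extends to a closed form $\widehat\omega$
on $Y$, equal to $\pi^*\omega_0$ on each $\widehat U_i$.

Composing the parametrisation of $L_i$ with the reflection above flops $C_i$.
So we may use the same resolution $R$ at every node, and the $2^n$ choices of
small resolution become the $2^n$ ways of orienting the spheres.

We shall use Poincar\'e duality in its usual form for oriented six-manifolds
$N$, compact or not (\cite[\S5]{BT}, \cite[Theorem 3.35]{Ha}). It identifies
the compactly supported de Rham group $H^3_c(N)$ with $H_3(N;\R)$, and
extension by zero from an open subset corresponds to push-forward in homology.
Symplectic manifolds always carry their symplectic orientation.

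\section{Symplectic forms}

A relation in $H_3(X;\Z)$ is also a relation in $H_3(X;\R)$, so the following
contains the statement in \cite{ST}.

\begin{thm}[Smith--Thomas--Yau]\label{main}
Suppose that disjoint Lagrangian spheres $L_1,\dots,L_n$ in a symplectic
six-manifold $(X,\omega)$ satisfy $\sum\lambda_i[L_i]=0$ in $H_3(X;\R)$, with
no $\lambda_i$ equal to zero. Then some conifold transition $Y$ of $X$ in
these spheres is symplectic. For every small $\varepsilon>0$ the form can be
chosen to make each $C_i$ a symplectic sphere of area
$\varepsilon|\lambda_i|$.
\end{thm}

\begin{proof}
Orient the $L_i$ so that every $\lambda_i$ is positive, and form $Y$ using
oriented parametrisations. A subscript $i$ will denote the $i$-th copy of an
object from the local model, extended by zero if it has compact support.

Let $\chi=\chi(|v|)$ be a compactly supported smooth function on $U$, equal to
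$1$ on $V=\{|v|<r/2\}$. As $|v|=|z|^2/2$, it is also such a function on
$\widehat U$. The closed form
\[
\tau=d(\chi\alpha)=d\chi\wedge\alpha
\]
has compact support in $\widehat U\setminus C=U\setminus\Sph^3$, so we may
regard it as a form on $U$. Since $[\Sph^3]$ spans $H_3(U;\R)$, the
Poincar\'e dual of $\tau$ is $c[\Sph^3]$ for some real number $c$. Therefore
$\sum\lambda_i\tau_i$ is dual in $X$ to $c\sum\lambda_i[L_i]=0$, and
\[
\sum\lambda_i\tau_i=d\beta
\]
for a compactly supported two-form $\beta$ on $X$.

On $V_i$ the form $\beta$ is closed, hence equal to some $d\gamma_i$, because
$H^2(V_i)=H^2(\Sph^3)=0$. Subtract from $\beta$ the forms $d(\rho_i\gamma_i)$,
where $\rho_i$ has compact support in $V_i$ and equals $1$ near $L_i$. Now
$\beta$ vanishes near the spheres, so it is also a form on $Y$. Then
\[
\sigma=\sum\lambda_i\chi_i\alpha_i-\beta
\]
is a closed, compactly supported two-form on $Y$, equal to $\lambda_i\alpha_i$
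on an open neighbourhood $N_i\subset\widehat U_i$ of each $C_i$.

Consider the closed form $\widehat\omega+\varepsilon\sigma$, with
$\varepsilon>0$. On $N_i$ it is the symplectic form \eqref{kahler} with
$t=\varepsilon\lambda_i$, which gives the claim about $C_i$. On the closed set
$Y\setminus\bigcup N_i$ the form $\widehat\omega=\omega$ is non-degenerate and
$\sigma$ has compact support, so $\widehat\omega+\varepsilon\sigma$ is
non-degenerate there too when $\varepsilon$ is small.
\end{proof}

\noindent The last paragraph is the perturbation step of \cite{STY}, a device
familiar from Thurston's construction of symplectic fibrations \cite{Th}. The
simplification is in finding $\sigma$. The proof in \cite{STY}, sketched in
\cite{ST}, starts from a four-chain bounding $\sum\lambda_iL_i$. It uses
excision to make the chain a multiple of a standard collar near each sphere,
identifies that collar with a complex plane in $W$, and determines the proper
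transform of the plane in both small resolutions. The intersection numbers of
these transforms with $C$ decide which resolution to take. The resulting
four-cycle is then dualised, and the dual form is adjusted near the curves.
Only these last two steps have counterparts above.

The closest later work is that of Chen, Li, Zhang and Zhao \cite{CLZZ}, who
extend the theorem to certain orbifolds. The restatement of the hypothesis in
de Rham cohomology, as a relation between Thom forms, appears there. They
prepare for their proof by computing the cohomology of the link and of the
resolution, and fixing normalised generators of each. Both \cite{STY} and
\cite{CLZZ} use the exact sequence of the pair $(X,X\setminus\bigcup L_i)$ in
proving the converse, and our passage from $\alpha$ to $\tau$ is the
connecting map of that sequence written with forms. What we add is the
observation that this map need not be evaluated. If one starts from the local
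K\"ahler form and puts the signs into the orientations, then the value of $c$,
its sign and even its non-vanishing play no part.

\section{Areas and relations}

The applications in \cite{ST} use symplectic forms in the particular classes
$[\widehat\omega]+\varepsilon\,\mathrm{PD}[D]$, where $D$ is a four-cycle
meeting each $C_i$ positively. Moreover \cite[Theorem 2.9]{STY} includes a
converse to Theorem \ref{main}. Both follow on reading the proof backwards.

\begin{prop}
Let $X$ be closed, let $Y$ be the conifold transition in oriented spheres
$L_i$, and let $\eta$ be a closed two-form on $Y$ with periods
$a_i=\int_{C_i}\eta$. Then $\sum a_i[L_i]=0$ in $H_3(X;\R)$. If every $a_i$ is
positive, the class $[\widehat\omega]+\varepsilon[\eta]$ contains a symplectic
form for all small $\varepsilon>0$.
\end{prop}

\begin{proof}
Since $\widehat U_i$ deformation retracts to $C_i$, the form
$\eta-a_i\alpha_i$ is exact there. Cutting off primitives, we can change
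$\eta$ within its class so that $\eta=a_i\alpha_i$ near $C_i$. The last
paragraph of the proof of Theorem \ref{main} now gives the second assertion.

The form $\sum a_i\chi_i\alpha_i-\eta$ vanishes near the curves, so it is a
primitive of $\sum a_i\tau_i$ on $X$. Hence $c\sum a_i[L_i]=0$, and it remains
to see that $c\neq0$. If $c$ were zero, the construction of $\sigma$ would
apply with $X=U$, $n=1$ and $\lambda_1=1$. It would give a closed, compactly
supported form on $\widehat U$ with integral $1$ over $C$. But $\widehat U$ is
an open disc bundle of real rank four over a surface, so it has a nowhere zero
section, along which $C$ can be pushed off any compact set. This contradicts
Stokes' theorem.
\end{proof}

\noindent In particular, if $Y$ has a symplectic form for which the $C_i$ are
symplectic, their areas give a real relation between the $[L_i]$ with no zero
coefficient. Rational relations are dense among the real ones, so there is a
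rational relation of the same kind, and a suitable multiple of it holds in
$H_3(X;\Z)$.

\end{document}
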